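\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Diophantine quintuples]{The variety of Diophantine quintuples is of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the variety of Diophantine $m$-tuples is of general type exactly when $m\geq 5$, and that Dujella's two formulas are the only ones which extend the generic quadruple to a quintuple. Granting the Bombieri--Lang conjecture, whose proof has been announced, rational Diophantine $m$-tuples are Zariski dense exactly when $m\leq 4$, and a quadruple outside a thin set has exactly two extensions.
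\end{abstract}

\maketitle

\section{Introduction}
The size of the set of rational solutions of a system of equations should be governed by the holomorphic forms on the variety which it defines. The basic statement of this kind is due to Bombieri and Lang.

\begin{conjecture}\label{BL}
The rational points of a variety of general type and of positive dimension over a number field are not Zariski dense.
\end{conjecture}

Two proofs have recently been announced, one by Alp\"oge and a collaborator and one by OpenAI (see \cite[\S 1]{GHX}). To apply the conjecture to a given problem, one still has to find the Kodaira dimension of the corresponding variety, which is often very singular.

We do this for a problem of Diophantus. A \emph{rational Diophantine $m$-tuple} consists of distinct nonzero rational numbers $a_1,\dots,a_m$ such that $a_ia_j+1$ is a square for all $i\neq j$. Diophantus found a quadruple, Euler infinitely many quintuples, and Gibbs a sextuple \cite{Gi}. There are infinitely many sextuples \cite{DKMS}, whereas no quintuple of positive integers exists \cite{HTZ}. Generalizing Euler's construction, Dujella obtained the following.

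\begin{theorem}[\cite{Du}]\label{duj}
Suppose that $a_ia_j+1=r_{ij}^2$ for $1\leq i<j\leq 4$. Let $s_1,\dots,s_4$ be the elementary symmetric functions of the $a_i$, assume $s_4\neq1$, and put
\begin{equation}\label{xpm}
x_\pm=\frac{s_1(s_4+1)+2s_3\pm2\prod_{i<j}r_{ij}}{(s_4-1)^2}.
\end{equation}
Then, for $\{i,j,k,l\}=\{1,2,3,4\}$ and with $r_{ji}=r_{ij}$,
$$a_ix_\pm+1=\left(\frac{a_ir_{jk}r_{jl}r_{kl}\pm r_{ij}r_{ik}r_{il}}{s_4-1}\right)^2.$$
\end{theorem}

This leads to two questions. Are there other formulas of this kind? And are quintuples Zariski dense, as quadruples are, or do they all satisfy a common algebraic relation? Both concern the variety
$$V_m:\qquad r_{ij}^2=a_ia_j+1\qquad(1\leq i<j\leq m),$$
which has dimension $m$.

The threefold $V_3$ is rational (see \cite{KN}). Dujella and Kazalicki \cite{DK} related $V_4$ to fibre powers of modular elliptic surfaces. A given quadruple has finitely many extensions by Faltings' theorem \cite{HPZ}. Stoll \cite{St} determined them for some particular quadruples, including a one-parameter family. By Caporaso, Harris and Mazur \cite{CHM}, Conjecture \ref{BL} bounds the number of extensions uniformly, so $m$-tuples cease to be dense for some unspecified $m$. To our knowledge, the Kodaira dimension of $V_5$ had not been determined.

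We view $V_m$ as a covering of a geometric orbifold $((\bP^1)^m,\Delta)$ in the sense of Campana \cite{Ca}, with all multiplicities equal to $2$. The orbifold canonical class is ample as soon as $m\geq5$. This does not suffice, because for the same values of $m$ the pair is not Kawamata log terminal. For $m=5$ we remove one boundary component to restore this property, and obtain ten holomorphic $5$-forms.

\begin{thma}
The variety $V_m$ is rational for $m\leq3$, has Kodaira dimension $0$ for $m=4$, and is of general type for every $m\geq5$.
\end{thma}

The holomorphic $4$-form of $V_4$ forces any formula extending quadruples to satisfy four differential equations. Their compatibility conditions answer the first question.

\begin{thmb}
Let $x\in\bC(V_4)$ be such that $a_ix+1$ is a square in $\bC(V_4)$ for $i=1,\dots,4$. Then $x$ is $0$, $x_+$ or $x_-$.
\end{thmb}

These two theorems are unconditional. The arithmetic consequences require Conjecture \ref{BL} for one variety. We have not checked the announced proofs, and we keep it as a hypothesis.

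\begin{thmc}
Assume Conjecture \ref{BL} for $V_5$ over $\bQ$.
\begin{enumerate}
\item Rational Diophantine $m$-tuples are Zariski dense in $\bA^m$ if and only if $m\leq4$.
\item There is a thin set $T\subset V_4(\bQ)$, with Zariski dense complement, such that every quadruple outside $T$ has exactly two extensions to a rational Diophantine quintuple, namely $x_+$ and $x_-$, and is contained in no sextuple.
\end{enumerate}
\end{thmc}

Section 2 describes the orbifold and its singularities. In section 3 we construct holomorphic forms and prove Theorem A, and in section 4 we prove Theorem B. Section 5 treats multivalued extensions which are fibred in elliptic curves. The applications to rational points are in section 6.

\section{Diophantine tuples and orbifolds}
We work over $\bC$ until section 6. Holomorphic forms and Kodaira dimension always refer to a smooth projective model.

\subsection{The covering}
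The polynomials $a_ia_j+1$ are irreducible and pairwise non-proportional, and the coordinate ring of $V_m$ is free over $\bC[a_1,\dots,a_m]$. Kummer theory and unique factorization therefore give the following.

\begin{lemma}\label{kummer}
The variety $V_m$ is integral. A nonzero polynomial in $a_1,\dots,a_m$ is a square in $K_m:=\bC(V_m)$ if and only if all its irreducible factors, other than the $a_ia_j+1$ with $i\neq j$, have even multiplicity.
\end{lemma}

\begin{example}\label{rational}
The varieties $V_1$, $V_2$ and $V_3$ are rational over $\bQ$. Indeed $\bQ(V_2)=\bQ(a_1,r_{12})$, and the generic fibre of $V_3\to V_2$ is the smooth conic $a_2(r_{13}^2-1)=a_1(r_{23}^2-1)$, which contains the point $(1,1)$.
\end{example}

Let $m\geq2$ and $Y=(\bP^1)^m$. Denote by $D_{ij}\subset Y$ the closure of $\{a_ia_j+1=0\}$ and by $H_i$ the divisor $\{a_i=\infty\}$, so that
\begin{equation}\label{div}
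\operatorname{div}(a_ia_j+1)=D_{ij}-H_i-H_j.
\end{equation}
Let $\pi:\overline V_m\to Y$ be the normalization of $Y$ in $K_m$. Its ramification index is $2$ over the $D_{ij}$ and the $H_i$, and $1$ over all other prime divisors. The associated orbifold is $(Y,\Delta)$, where
$$\Delta=\frac12\Big(\sum_{i<j}D_{ij}+\sum_iH_i\Big),\qquad K_Y+\Delta\sim_{\bQ}\frac{m-4}{2}\sum_iH_i.$$
For a graph $G$ on $\{1,\dots,m\}$ we also put
$$\Delta_G=\frac12\Big(\sum_{ij\in G}D_{ij}+\sum_iH_i\Big).$$

\subsection{The singularities}
We use the analytic form of the klt condition.

\begin{definition}
Let $D$ be an effective divisor on $Y$. The pair $(Y,\frac12D)$ is \emph{klt} if $|f|^{-1}$ is locally integrable for every local equation $f$ of $D$.
\end{definition}

The next lemma is a case of the formula for the log canonical threshold of a hyperplane arrangement \cite{Mu}. We include a short proof.

\begin{lemma}\label{arr}
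Let $\ell_1,\dots,\ell_e$ be linear forms on $\bC^m$. Suppose that every nonempty subfamily has fewer members than twice its rank. Then $|\ell_1\cdots\ell_e|^{-1}$ is integrable near $0$.
\end{lemma}

\begin{proof}
Up to permuting the forms, it is enough to integrate over the part of a small ball where $|\ell_1|\leq\dots\leq|\ell_e|\leq1$. Let $w_1,\dots,w_\nu$ be, in order, those $\ell_k$ which are not in the span of the preceding ones. The first $k$ forms have rank $j\geq(k+1)/2$, and $|\ell_k|\geq|w_j|$. Hence
$$|\ell_1\cdots\ell_e|\geq|w_1|\,|w_2|^2\cdots|w_\nu|^2\geq\prod_{j=1}^\nu|w_j|^{2-1/\nu}.$$
The second inequality holds because $|w_1|$ is the smallest of the $|w_j|$. The $w_j$ are part of a system of linear coordinates, so the reciprocal of the last product is integrable.
\end{proof}

\begin{proposition}\label{klt}
Let $G$ be the complete graph on four vertices, or the complete graph on five vertices with one edge removed. Then $(Y,\Delta_G)$ is klt.
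\end{proposition}

\begin{proof}
Put $z_i=(a_i+\sqrt{-1})/(a_i-\sqrt{-1})$. Since
$$z_i+z_j=\frac{2(a_ia_j+1)}{(a_i-\sqrt{-1})(a_j-\sqrt{-1})},$$
we have $D_{ij}=\{z_j=-z_i\}$, where $-\infty=\infty$, and $H_i=\{z_i=1\}$. Fix a point with $z$-coordinates $(p_1,\dots,p_m)$. Take as local coordinates $t_i=z_i-p_i$ if $p_i\neq\infty$, and $t_i=1/z_i$ otherwise. The components of $\Delta_G$ through the point have the equations
$$t_i+t_j\quad(ij\in G,\ p_j=-p_i),\qquad\qquad t_i\quad(p_i=1).$$

We check the hypothesis of Lemma \ref{arr}. A subfamily is a subgraph of $G$ with some marked vertices, the marks standing for the forms $t_i$. Rank and cardinality are additive over connected components. So we may consider a nonempty subfamily whose graph is connected, with $k\leq5$ vertices.

If there is no mark and the graph is bipartite, then $k\geq2$ and the rank is $k-1$. The number of forms is at most $k^2/4<2(k-1)$.

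If there is no mark and the graph is not bipartite, the rank is $k$. For $k=3,4,5$ there are at most $3,6,9$ forms respectively, which is less than $2k$.

If there is a mark, then $p_i=\pm1$ at every vertex and the rank is $k$. Let $u$ be the number of vertices with $p_i=1$. The number of forms is at most $u(k-u)+u\leq(k+1)^2/4<2k$.
\end{proof}

\begin{remark}
For $m=5$ an edge has to be removed. All ten divisors $D_{ij}$ pass through the two points $a_1=\dots=a_5=\pm\sqrt{-1}$, and $(Y,\Delta)$ is not klt there.
\end{remark}

\section{Holomorphic forms}
Consider on $V_m$ the rational forms
$$\omega_G=\frac{da_1\wedge\dots\wedge da_m}{\prod_{ij\in G}r_{ij}}.$$
We write $\omega_m$ when $G$ is the complete graph.

\begin{proposition}\label{forms}
The form $\omega_4$ on $V_4$ and the ten forms $r_{ij}\,\omega_5$ on $V_5$ are holomorphic.
\end{proposition}

\begin{proof}
These are the forms $\omega_G$ for the graphs of Proposition \ref{klt}. On a smooth projective variety, a rational form of top degree which is square integrable has no poles. Since $\pi$ is finite, it suffices to show that
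$$\int_{\bC^m}\prod_{ij\in G}|a_ia_j+1|^{-1}\,d\lambda<\infty,$$
where $\lambda$ is Lebesgue measure. Near a point of $Y$, let $\delta_{ij}$ and $h_i$ be local equations of $D_{ij}$ and $H_i$. The form $da_i$ has a double pole along $H_i$. By \eqref{div}, the density of the measure to be integrated is therefore comparable to
$$\prod_{ij\in G}|\delta_{ij}|^{-1}\prod_i|h_i|^{\deg_G(i)-4}.$$
Every vertex has degree at least $3$, so this is locally integrable by Proposition \ref{klt}. We conclude by the compactness of $Y$.
\end{proof}

\subsection{Quadruples}

\begin{proposition}\label{CY}
For $N\geq1$, every holomorphic $N$-canonical form on $V_4$ is a constant multiple of $\omega_4^{\otimes N}$.
\end{proposition}

\begin{proof}
The form $\omega_4^{\otimes2}$ is the pull-back of a bicanonical form on $Y$ whose divisor is $-2\Delta$. By the ramification formula, $\omega_4$ has order zero along every prime divisor of $\overline V_4$. If $\varphi\,\omega_4^{\otimes N}$ is holomorphic, the function $\varphi$ thus has no pole on the normal projective variety $\overline V_4$, and is constant.
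\end{proof}

\subsection{Quintuples and longer tuples}
We can now prove the first result.

\begin{thma}
The variety $V_m$ is rational for $m\leq3$, has Kodaira dimension $0$ for $m=4$, and is of general type for every $m\geq5$.
\end{thma}

\begin{proof}
The cases $m\leq4$ follow from Example \ref{rational} and Propositions \ref{forms} and \ref{CY}.

Let $F\subset K_5$ be the field generated by the quotients of holomorphic $5$-forms. By Proposition \ref{forms} it contains all the $r_{ij}/r_{kl}$. Hence it contains
$$\frac{r_{13}^2-r_{14}^2}{r_{23}^2-r_{24}^2}=\frac{a_1}{a_2},$$
and in the same way all the $a_i/a_j$. It also contains
$$\frac{r_{12}^2-r_{13}^2}{r_{12}^2}=\Big(1-\frac{a_3}{a_2}\Big)\frac{a_1a_2}{a_1a_2+1},$$
hence $a_1a_2$, hence every $a_i^2$. So $F$ has transcendence degree $5$. The canonical map of $V_5$ is generically finite, and $V_5$ is of general type.

For $m\geq6$, the geometric generic fibre of $V_m\to V_{m-1}$ is an irreducible curve. It covers $\bP^1$ with degree $2^{m-1}$, with ramification index $2$ over $m$ points. Its genus $g$ satisfies $2g-2=2^{m-2}(m-4)>0$. For a fibration $X\to B$ in curves with general fibre $C$, one has $\kappa(X)\geq\kappa(C)+\kappa(B)$ by Viehweg \cite{Vi}. The theorem follows by induction on $m$.
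\end{proof}

\section{Extensions of the generic quadruple}
Let $K=K_4$, and extend the derivations $\partial_i=\partial/\partial a_i$ to $K$. Throughout this section, $x,\rho_1,\dots,\rho_4$ are elements of $K$ such that
$$a_ix+1=\rho_i^2\qquad(i=1,\dots,4),$$
and we put $x_i=\partial_ix$. By Lemma \ref{kummer}, neither $a_i(a_i-a_j)$, for $j\neq i$, nor $a_i^2+1$ is a square in $K$. This excludes $x=-1/a_i$ and $x=a_i$, so
\begin{equation}\label{nonzero}
\rho_i\neq0,\qquad x\neq a_i.
\end{equation}

\subsection{The differential equations}

\begin{lemma}\label{pde}
There are constants $n_1,\dots,n_4\in\bC$ such that
\begin{equation}\label{eqpde}
x_i=n_i\prod_{j\neq i}\frac{\rho_j}{r_{ij}}.
\end{equation}
If $x=x_\pm$, then $n_i^2=1$.
\end{lemma}

\begin{proof}
Define $n_i\in K$ by \eqref{eqpde}. If $x_i=0$, then $n_i=0$. Otherwise, replacing $a_i$ by $x$ and each $r_{ij}$ by $\rho_j$ defines a dominant rational map $\varphi_i$ from $V_4$ to itself, and $\varphi_i^*\omega_4=n_i\omega_4$. This form is holomorphic, so $n_i$ is constant by Proposition \ref{CY}.

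For the last assertion, evaluate at a point of $V_4$ above $a_1=\dots=a_4=0$. There $r_{ij}^2=\rho_j^2=1$, and \eqref{xpm} gives $\partial_ix_\pm=1$.
\end{proof}

\begin{lemma}\label{compat}
Put $u_i=(x-a_i)\rho_i^2x_i$. Then, for $i\neq j$,
\begin{equation}\label{eqcompat}
u_i-u_j=(a_i-a_j)\,r_{ij}^2\,x_ix_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $k,l$ be the two remaining indices. Differentiating \eqref{eqpde} gives
\begin{align*}
2\,\partial_jx_i&=x_i\left(\frac{x+a_jx_j}{\rho_j^2}+\frac{a_kx_j}{\rho_k^2}+\frac{a_lx_j}{\rho_l^2}-\frac{a_i}{r_{ij}^2}\right)\\
&=\frac{(x-a_i)x_i}{\rho_j^2r_{ij}^2}+x_ix_j\left(\frac{a_j}{\rho_j^2}+\frac{a_k}{\rho_k^2}+\frac{a_l}{\rho_l^2}\right).
\end{align*}
Subtract the same identity with $i$ and $j$ exchanged, and multiply by $\rho_i^2\rho_j^2r_{ij}^2$. Since $\partial_jx_i=\partial_ix_j$ and $a_j\rho_i^2-a_i\rho_j^2=a_j-a_i$, we get \eqref{eqcompat}.
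\end{proof}

\subsection{Their solutions}

\begin{thmb}
Let $x\in\bC(V_4)$ be such that $a_ix+1$ is a square in $\bC(V_4)$ for $i=1,\dots,4$. Then $x$ is $0$, $x_+$ or $x_-$.
\end{thmb}

\begin{proof}
Suppose first that $x_j=0$ for some $j$. Then \eqref{eqcompat} gives $u_i=0$ for all $i$, so all $x_i$ vanish by \eqref{nonzero}. Thus $x$ is constant. As $a_1x+1$ is a square, Lemma \ref{kummer} gives $x=0$.

Assume now that all $x_i$, and hence all $n_i$, are nonzero. Put
$$A_1=a_2-a_3,\qquad A_2=a_3-a_1,\qquad A_3=a_1-a_2,$$
and equip $K^3$ with the nondegenerate bilinear form $\langle v,w\rangle=\sum A_iv_iw_i$. Consider the vectors
$$\rho=(\rho_1,\rho_2,\rho_3),\qquad
\ell=\left(\frac{r_{23}r_{14}}{n_1},\frac{r_{13}r_{24}}{n_2},\frac{r_{12}r_{34}}{n_3}\right).$$
Since $\sum A_i=\sum A_ia_i=0$, we have $\langle\rho,\rho\rangle=0$. Adding the relations \eqref{eqcompat} for $(i,j)=(2,3),(3,1),(1,2)$ and dividing by $x_1x_2x_3$, we find
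$$\frac{A_1r_{23}^2}{x_1}+\frac{A_2r_{13}^2}{x_2}+\frac{A_3r_{12}^2}{x_3}=0.$$
By \eqref{eqpde}, the left side is $\langle\ell,\rho\rangle\,r_{12}r_{13}r_{23}/(\rho_1\rho_2\rho_3\rho_4)$. Hence $\langle\ell,\rho\rangle=0$.

We claim that $n_1^2=n_2^2=n_3^2$. Choose $w\in K^3$ with $\langle\rho,w\rangle=1$. Computing the Gram determinant of $\rho,\ell,w$ in two ways gives
$$-\langle\ell,\ell\rangle=A_1A_2A_3\det(\rho,\ell,w)^2.$$
Now $P=\langle\ell,\ell\rangle$ is a polynomial in $a_1,\dots,a_4$, and we have shown that $-A_1A_2A_3P$ is a square in $K$. By Lemma \ref{kummer}, each $A_i$ divides $P$ (this is also true if $P=0$). But
$$P|_{a_2=a_1}=(a_1-a_3)(a_1a_3+1)(a_1a_4+1)\left(\frac1{n_1^2}-\frac1{n_2^2}\right).$$
So $n_1^2=n_2^2$, and in the same way $n_2^2=n_3^2$.

Put $\sigma_i=n_1\rho_i/n_i=\pm\rho_i$ for $i=1,2,3$. The point $(\sigma_1:\sigma_2:\sigma_3)$ of $\bP^2(K)$ satisfies
\begin{gather*}
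A_1\sigma_1^2+A_2\sigma_2^2+A_3\sigma_3^2=0,\\
A_1r_{23}r_{14}\,\sigma_1+A_2r_{13}r_{24}\,\sigma_2+A_3r_{12}r_{34}\,\sigma_3=0.
\end{gather*}
These equations define a smooth conic and a line which do not depend on $x$, so there are at most two possibilities for the point. The point determines $x$, because $\sigma_1^2/\sigma_2^2=(a_1x+1)/(a_2x+1)$. There are therefore at most two nonzero solutions $x$. By Theorem \ref{duj}, $x_+$ and $x_-$ are two such solutions.
\end{proof}

\begin{remark}
In \cite{St} the extensions of a particular family of quadruples over $\bQ(t)$ are found from the Mordell--Weil groups of elliptic curves over $\bQ(t)$. The argument above needs no such computation, but it uses all four parameters and says nothing about a given special family.
\end{remark}

\section{Extensions fibred in elliptic curves}
Theorem B describes the rational sections of $V_5\to V_4$. For the applications we also need some information on multisections.

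Let $k$ be an algebraic closure of $K_3$, and let $E$ be the elliptic curve over $k$ given by
$$y^2=f(x):=(a_1x+1)(a_2x+1)(a_3x+1).$$
Its $j$-invariant is transcendental, so $\operatorname{End}(E)=\bZ$. The function $x$ has one double pole and two simple zeros on $E$. Let $\widetilde E$ be the smooth projective model of the geometric generic fibre of $V_4\to V_3$. The map $\widetilde E\to E$ given by $(x,y)=(a_4,r_{14}r_{24}r_{34})$ is an \'etale covering with group $(\bZ/2\bZ)^2$. We can therefore identify $\widetilde E$ with $E$ so that this map becomes multiplication by $2$.

\begin{proposition}\label{ell}
Let $W\subset V_5$ be an irreducible subvariety of dimension $4$ which dominates $V_4$, and on which $a_5(a_5-a_1)(a_5-a_2)(a_5-a_3)$ is not identically zero. Suppose that the generic fibre of $W\to V_3$ is geometrically irreducible, of geometric genus at most $1$. Then $W\to V_4$ is birational.
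\end{proposition}

\begin{proof}
Let $C$ be the smooth projective model of the geometric generic fibre. Forgetting $a_5$, respectively $a_4$, gives two maps $C\to\widetilde E$, of which the first is nonconstant. So $C$ has genus $1$, and all nonconstant maps between the curves of genus $1$ below are \'etale. Let $C_1\subset\widetilde E\times\widetilde E$ and $C_0\subset E\times E$ be the images of $C$. Denote by $(x,y)$ and $(x',y')$ the coordinates on the two factors of $E\times E$, so that $x=a_4$ and $x'=a_5$.

The function $g=xx'+1$ is not identically zero on $C_0$. Otherwise $x'=-1/x$ would be nonconstant with double zeros. Since $g$ is a square on $C$, its divisor on $C_0$ is even. If $x'$ were constant, this would force $x'=0$ or $f(-1/x')=0$, and both are excluded by hypothesis.

Hence $C_1$ and $C_0$ are translates of the subgroup $\{(pQ,qQ):Q\in E\}$, where $p$ and $q$ are coprime nonzero integers. The two projections of $C_0$ have degrees $p^2$ and $q^2$, and on $C_0$
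\begin{equation}\label{slope}
\frac{dx'}{y'}=n\,\frac{dx}{y},\qquad n=\frac qp.
\end{equation}
A pole of one of $x,x'$ cannot be a zero of the other, since $g$ would have a simple pole there. Counting poles, we find $\deg g=2p^2+2q^2$.

We now count zeros. Let $Q\in C_0$ be a zero of $g$, of order $2\mu$. At $Q$ the functions $x$ and $x'$ are finite and nonzero. By \eqref{slope},
$$\frac{dg}{xx'}=\eta\,\frac{dx}{y},\qquad\text{where }\ \eta=\frac yx+n\frac{y'}{x'},$$
so $\eta$ vanishes at $Q$ to order $2\mu-1$. If $y(Q)=0$, then $y'(Q)=0$ as well. This gives $a_ia_j=-1$ in $k$ for some $i,j\leq3$, which is false. So $x-x(Q)$ is a local parameter at $Q$. The function
$$\frac{f(x)}{x^2}-n^2\frac{f(x')}{x'^2}=\eta\left(\frac yx-n\frac{y'}{x'}\right)$$
vanishes at $Q$ to order at least $2\mu-1$. This remains true if we replace $x'$ by $-1/x$, because $x'+1/x$ vanishes to order $2\mu$. It follows that $x(Q)$ is a root, of multiplicity at least $2\mu-1$, of the quartic polynomial
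$$f(x)-n^2x(x-a_1)(x-a_2)(x-a_3).$$
Each root comes from at most two points $Q$, since $x$ and $y$ determine $x'$ and $y'$ through $g=\eta=0$. As $2\mu\leq2(2\mu-1)$, we obtain $\deg g\leq16$. Thus $p^2+q^2\leq8$, and so $|p|=1$ or $|q|=1$.

Up to translation, $C_1\to C_0$ is multiplication by $2$, so it kills the divisor classes of order $2$. Therefore $g=r_{45}^2$ is already a square on $C_1$, and $C=C_1$. The two maps $W\to V_4$ which forget $a_5$ and $a_4$ thus have degrees $p^2$ and $q^2$. If $|p|=1$, we are done. If $|q|=1$, Theorem B applied to the second map shows that $a_4$ is one of the extensions $x_\pm$ of $(a_1,a_2,a_3,a_5)$. The last assertion of Lemma \ref{pde} then gives $dx/y=\pm dx'/y'$. So again $|p|=1$.
\end{proof}

\section{Applications to rational points}
\subsection{Density of quadruples}
The following fact is well known. We recall the argument because we need it fibre by fibre.

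\begin{lemma}\label{fibres}
There is a dense open subset $U\subset V_3$ such that, for $t\in U(\bQ)$, the fibre of $V_4\to V_3$ over $t$ is a geometrically irreducible curve with infinitely many rational points.
\end{lemma}

\begin{proof}
Every complex elliptic curve with a point of infinite order can be written $y^2=\prod_{i\leq3}(a_ix+1)$, with the point at $(0,1)$. So the point $(0,1)$ of $E$ has infinite order. Let $U$ be the dense open set where the $a_i$ are distinct and nonzero and where $(0,1)$ does not have order at most $12$. For $t\in U(\bQ)$, the specialized curve $E_t$ has positive rank by Mazur's theorem \cite{Ma}. The fibre over $t$ is an open subset of a curve of genus $1$ which covers $E_t$ over $\bQ$, and it has a rational point with $a_4=0$. This curve is therefore isogenous to $E_t$ over $\bQ$.
\end{proof}

As $V_3$ is rational over $\bQ$, it follows that $V_4(\bQ)$ is Zariski dense.

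\subsection{Quintuples and sextuples}

\begin{definition}
Let $X$ be a geometrically irreducible variety over $\bQ$. A subset of $X(\bQ)$ is \emph{thin} if it lies in the union of a proper closed subset and of finitely many sets $\varphi_j(W_j(\bQ))$, where $W_j$ is geometrically irreducible and $\varphi_j:W_j\to X$ is dominant and generically finite of degree at least $2$.
\end{definition}

If $X$ is rational over $\bQ$, the complement of a thin set in $X(\bQ)$ is Zariski dense by Hilbert's irreducibility theorem \cite[Chapter 3]{Se}.

\begin{thmc}
Assume Conjecture \ref{BL} for $V_5$ over $\bQ$.
\begin{enumerate}
\item Rational Diophantine $m$-tuples are Zariski dense in $\bA^m$ if and only if $m\leq4$.
\item There is a thin set $T\subset V_4(\bQ)$, with Zariski dense complement, such that every quadruple outside $T$ has exactly two extensions to a rational Diophantine quintuple, namely $x_+$ and $x_-$, and is contained in no sextuple.
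\end{enumerate}
\end{thmc}

\begin{proof}
We have seen that $V_m(\bQ)$ is dense for $m\leq4$. By Theorem A and the hypothesis, $V_5(\bQ)$ is not dense. Since $V_5\to\bA^5$ is finite, a nonzero polynomial vanishes on all quintuples. It also vanishes on the first five entries of every longer tuple. This proves (1).

We now construct $T$. Let $Z\subset V_5$ be the closure of the set of rational points whose coordinates $a_i$ are distinct and nonzero. Its irreducible components have dimension at most $4$. They are geometrically irreducible, because their rational points are dense. Those which do not dominate $V_4$ project into a proper closed subset. On those which dominate $V_4$ with degree $1$ we have $a_5=x_\pm$, by Theorem B. Call the remaining components $W_1,\dots,W_s$.

Consider also the symmetric polynomial
$$N=(s_4-1)^4(x_+x_-+1)\in\bQ[a_1,\dots,a_4].$$
Formula \eqref{xpm} gives $N(a_1,0,0,0)=a_1^2-3$, which is not a square in $\bC[a_1]$. So $N$ has, over $\bC$, an irreducible factor of odd multiplicity other than the $a_ia_j+1$. By symmetry we may choose one which involves $a_4$. Hence the double covering $W_0\to V_4$ defined by $w^2=N$ is geometrically irreducible. Its geometric generic fibre over $V_3$ is a ramified double covering of $\widetilde E$, and has genus at least $2$.

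Choose a proper closed subset $B\subset V_4$ with the following two properties. Outside $B$, the values of $x_\pm$ are defined and the six numbers $a_1,\dots,a_4,x_+,x_-$ are distinct and nonzero. Moreover, every point of $Z$ above $V_4\setminus B$ either satisfies $a_5=x_\pm$ or lies on one of $W_1,\dots,W_s$. Let $T$ be the union of $B(\bQ)$ and of the images of $W_0(\bQ),\dots,W_s(\bQ)$. This set is thin. A quadruple outside $T$ has exactly the extensions $x_+$ and $x_-$. It lies in no sextuple, since $x_+x_-+1$ is not a square.

It remains to prove that $V_4(\bQ)\setminus T$ is dense. By Proposition \ref{ell}, and by the description of $W_0$, each $W_j$ is of one of two kinds.

In the first case, the generic fibre of $W_j\to V_3$ is geometrically irreducible of genus at least $2$. The same then holds for the fibres over a dense open subset of $V_3$. These fibres have finitely many rational points by Faltings' theorem \cite{Fa}.

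In the second case, the generic fibre is geometrically reducible. Then $\bQ(V_3)$ is not algebraically closed in $\bQ(W_j)$. So, on a dense open subset $W_j^\circ$, the map to $V_3$ factors through a covering of degree at least $2$, and the image of $W_j^\circ(\bQ)$ in $V_3(\bQ)$ is thin. The complement $W_j\setminus W_j^\circ$ has dimension at most $3$, so it has finite fibres over a dense open subset of $V_3$.

The set $B$ also has finite fibres over a dense open subset of $V_3$. Altogether, for $t$ outside a thin subset of $V_3(\bQ)$, only finitely many points of $T$ lie above $t$. We may also assume that $t\in U$. The set of these $t$ is dense in $V_3$, and by Lemma \ref{fibres} the curve above each of them has infinitely many rational points outside $T$. Hence $V_4(\bQ)\setminus T$ is dense.
\end{proof}

\begin{remark}
For $q\in\bQ^*$, the variety $r_{ij}^2=a_ia_j+q$ of $D(q)$-tuples is isomorphic to $V_m$ over $\bC$. So Theorem A holds for it, and Conjecture \ref{BL} implies that rational $D(q)$-quintuples are not Zariski dense.
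\end{remark}

Our argument does not decide whether the components $W_1,\dots,W_s$ actually occur.

\begin{question}
Do the rational Diophantine quintuples which are not given by \eqref{xpm} lie on a subvariety of dimension at most $3$?
\end{question}

\end{document}
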